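\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\rmax}{\widetilde{\max}}

\title{Near-horizon geometries of M5-branes\\ wrapped on Seiberg--Witten curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the supergravity equation for M5-branes wrapped on an algebraic
curve of genus at least two has exactly one rotationally invariant near-horizon
solution. The curve may be singular, and the branes are fully localized. Near a
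smooth curve the solution approaches the Maldacena--N\'u\~nez AdS$_5$ geometry
of that curve. The result covers every vacuum of ${\cal N}=2$ SU($N$)
Yang--Mills with $N\ge3$. It also covers the whole Coulomb branch of the
unpunctured class S theories of type $A$, where it gives holographic flows
between two AdS$_5$ regions.
\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{Mal} describes the field theory on a set of branes
by their near-horizon geometry. A Coulomb vacuum of a four-dimensional
${\cal N}=2$ theory can often be realized by an M5-brane wrapped on its
Seiberg--Witten curve \cite{Wit}. One therefore expects a solution of
eleven-dimensional supergravity for each such curve. Fayyazuddin and Smith
\cite{FS} reduced the problem to one nonlinear equation for a K\"ahler potential.

Brinne, Fayyazuddin, Mukhopadhyay and Smith \cite{BFMS} proposed a near-horizon
solution for any curve $f(w,y)=0$ of degree $N$ in $w$. It is built from
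$Z=f^{2/N}$ and a function $Z'$ with $dZ\wedge dZ'=dy\wedge dw$. In the
coordinates $Z,Z'$, which are in general multivalued, it is the near-horizon
solution for flat branes. It is thus locally AdS$_7\times S^4$, whatever the
curve.

Later work treated special curves or used expansions. Maldacena and N\'u\~nez
\cite{MN} found the AdS$_5$ geometry of coincident branes on a hyperbolic
surface. Gaiotto and Maldacena \cite{GM} described the duals of the conformal
vacua of class S theories by the Toda equation of \cite{LLM}. This is the
scale-invariant case of the equation of \cite{FS}, as shown in \cite{GMMW}.
Anderson, Beem, Bobev and Rastelli \cite{ABBR} proved that coincident branes on
a surface with arbitrary metric flow to the solution of \cite{MN}. For general
curves in flat space the equation was studied perturbatively in
\cite{GKMT,Lunin}. We know of no global near-horizon solution for a generic
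Seiberg--Witten curve.

In this paper we show that such a solution exists and is unique for every
irreducible curve of genus at least two, and for many reducible and multiple
curves (Theorem~\ref{main}). Neither conformal invariance nor any symmetry of
the curve is assumed. We determine the geometry near a smooth curve
(Theorem~\ref{throat}), and find that it is not locally AdS$_7\times S^4$. For
class S theories without punctures we also determine the geometry far from the
branes (Theorem~\ref{UV}). The solutions come from a priori estimates and are
not given in closed form.

\section{The M5-brane configuration}

Take a complex surface with a holomorphic symplectic form $\Omega$. Let
$x\in\RR^3$ be the transverse coordinates and put $r=|x|$. The backgrounds of
\cite{FS} preserve eight supercharges and have the metric
\begin{equation}\label{metric}
ds^2=H^{-1/3}\big(dx_{1,3}^2+4g_{m\bar n}dz^md\bar z^n\big)+H^{2/3}dx\cdot dx,
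\qquad H=\det g .
\end{equation}
Here $g$ is a K\"ahler metric depending on $x$. Determinants are always taken in
coordinates with $\Omega=dz^1\wedge dz^2$. The four-form is given by first
derivatives of $g$ and $H$. For branes at $x=0$ on a curve $\Sigma=\{s=0\}$,
the remaining field equation is
\begin{equation}\label{source}
\Delta_x g+\dd H=-4\pi\,\delta^3(x)\,\dd\log|s|^2 ,
\end{equation}
in units with $\pi\ell_p^3=2$. We write $\dd$ for the matrix
$\partial_m\partial_{\bar n}$. The right-hand side is a delta function on
$\Sigma\times\{0\}$, with charge equal to the multiplicity of the curve.

\medskip\noindent
{\bf Assumption.} {\em $\overline X$ is a smooth projective surface, and
$\Omega$ is a meromorphic two-form on it with no zeros and with polar divisor
$D\ne0$. The effective divisor $\Sigma\neq0$ is disjoint from $D$, and
$\Sigma\cdot\Sigma_i>0$ for every component $\Sigma_i$ of $\Sigma$.}
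\medskip

Any irreducible algebraic curve of genus at least two in $\CC^2$,
$\CC\times\CC^*$, $(\CC^*)^2$ or the cotangent bundle of a curve can be brought
to this form, by blow-ups of the kind used in \cite{KS}. Start from the standard
ruled compactification and blow up a point of $\Sigma\cap D$. The new polar
divisor is the pull-back of $D$ minus the exceptional curve. So $\Omega$
acquires no zeros, and $\Sigma\cdot D$ decreases. After finitely many steps
$\Sigma\cap D=\emptyset$, and adjunction gives $\Sigma^2=2p_a(\Sigma)-2>0$.

Let $L={\cal O}(\Sigma)$, with defining section $s$. Let $E=\bigcup E_i$ be the
union of the compact curves that miss $\Sigma$, so that $D\subset E$. By the
Hodge index theorem they are finite in number and have a negative definite
intersection matrix. The solution will live on
\[
X=\overline X\setminus E .
\]

A {\em weight} is a local real function $U$ such that $|s|^2e^{-U}$ is globally
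defined. One example is $\psi=\log|s|^2$. Choose small rational $a_i>0$ with
$(\sum a_iE_i)\cdot E_j<0$ for all $j$. Then $L-\sum a_iE_i$ is ample, by
Kodaira's lemma and Nakai's criterion \cite{Laz}. Hence there are a K\"ahler
metric $\theta$ on $\overline X$ and a weight $\chi$ such that
\[
\dd\chi=\theta\ \text{ on }X,\qquad
\chi\to-\infty\ \text{ logarithmically along every }E_i .
\]
Let $\rmax$ be a smooth regularized maximum, equal to the maximum when its
arguments differ by at least 1. The weights
\[
\psi_*=\rmax(\psi,\chi),\qquad \psi_\ep=\rmax(\psi,\chi-1/\ep)
\]
are smooth and plurisubharmonic on $\overline X$. They satisfy
$\psi\le\psi_\ep\le\psi_*$, and $\psi_\ep\downarrow\psi$ as $\ep\downarrow0$.

\section{The decoupling limit}

As in \cite{BFMS} we impose invariance under rotations of $x$, which form the
unbroken SU(2) R-symmetry. Write $g=\dd K$ and $K=U/r$. For $r>0$,
equation (\ref{source}) follows from $\Delta_xK+H=0$, that is, from
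\begin{equation}\label{eq}
\cE[U]\equiv r\,U_{rr}+\det\dd U=0 .
\end{equation}
An ambient K\"ahler metric would add to $U$ a term linear in $r$, like the
constant in a harmonic function. The decoupling limit drops this term.

\medskip\noindent
{\bf Definition.} A {\em near-horizon solution} is a family of weights $U(r)$,
smooth on $X\times(0,\infty)$, with $\dd U>0$ and $\cE[U]=0$, such that
\begin{itemize}
\item[(a)] $U(r)\to\psi$ pointwise as $r\to0$;
\item[(b)] $\sup_X|U(r)-\psi_*|$ is finite for each $r>0$, and is $o(r)$ as
$r\to\infty$.
\end{itemize}
The finiteness in (b) excludes further sources along $E$. A near-horizon
solution is concave in $r$ by (\ref{eq}), and hence nondecreasing by (b). If
$U(r)$ is a solution for $s$, then $pU(pr)$ is a solution for $s^p$.

We will use one explicit solution. Put
\[
\rho^2=e^\tau,\qquad R=\sqrt{r^2+\rho^4},\qquad \nu=\frac r{R+\rho^2},\qquad
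F(\tau,r)=\log(R+r)-\nu .
\]
Then $F(\tau,0)=\tau$, and
\begin{equation}\label{F}
F_\tau=1-\nu,\qquad F_{\tau\tau}=\frac{\nu\rho^2}R,\qquad
F_r=\frac1{R+\rho^2},\qquad rF_{rr}=-\frac{\nu^2}R .
\end{equation}
Let $\Omega=dz\wedge dw$, and let $e^\varphi|dz|^2$ be a hyperbolic metric with
$\varphi_{z\bar z}=e^\varphi$. Set
\begin{equation}\label{MN}
U_{\rm MN}=\varphi+F(\log|w|^2-\varphi,\,r).
\end{equation}
Its complex Hessian is
$\nu e^\varphi|dz|^2+\nu R^{-1}e^{-\varphi}|dw-w\,\partial\varphi|^2$. The
determinant is $\nu^2/R$, so (\ref{eq}) holds. Take $(R+\rho^2)^{1/2}$ as radial
coordinate and put $\nu=\cos\vartheta$, $W=1+\cos^2\vartheta$. Then
(\ref{metric}) becomes
\[
\Big(\frac W2\Big)^{1/3}\Big[4ds^2_{{\rm AdS}_5}+2ds^2_{{\mathbb H}^2}
+2d\vartheta^2+\frac{2\cos^2\vartheta}W ds^2_{S^2}
+\frac{4\sin^2\vartheta}W(d\arg w-{\rm Im}\,\partial\varphi)^2\Big].
\]
This is the Maldacena--N\'u\~nez solution \cite{MN,GM}.

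\begin{theorem}\label{main}
Under the Assumption there is exactly one near-horizon solution. Its K\"ahler
metric $g$ is smooth and positive definite on
$(X\times\RR^3)\setminus(\Sigma\times\{0\})$, and (\ref{source}) holds on
$X\times\RR^3$ in the sense of distributions.
\end{theorem}

\begin{theorem}\label{throat}
Suppose $\Sigma=p\Sigma_0$ with $\Sigma_0$ smooth. Near a point of $\Sigma_0$
choose coordinates with $\Sigma_0=\{w=0\}$ and $\Omega=dz\wedge dw$. Pull the
solution back by
\begin{equation}\label{scale}
(x_{1,3},\,z,\,w,\,x)\mapsto(\lambda^{-1}x_{1,3},\,z,\,\lambda w,\,\lambda^2x).
\end{equation}
As $\lambda\to0$ it converges smoothly, on compact subsets of $(w,x)\ne0$, to
the Maldacena--N\'u\~nez solution for $p$ branes on $\Sigma_0$ with its
hyperbolic metric.
\end{theorem}

\section{Construction of the near-horizon geometry}

We first prove uniqueness and an interior estimate. We then solve a problem with
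smeared branes on a compact space. Bounds on the potential and a lower bound on
the metric allow us to remove the smearing. Unless stated otherwise, $C$ and $c$
are positive constants that may change from line to line.

\subsection{Comparison and uniqueness}

At an interior maximum of $V-V'$ with $\dd V\ge0$ we have $\cE[V]\le\cE[V']$.
The source is singular, so to use this we shift the coordinate $\sqrt r$. For
$a>0$ put $V^a(r)=V(b(r))$ with $b=(\sqrt r+a)^2$. Since $rb'^2=b$ and $b''<0$,
\begin{equation}\label{shift}
\cE[V^a](r)=\cE[V](b)+rb''\,V_r(b)\le\cE[V](b)\qquad\text{if }V_r\ge0 .
\end{equation}

\begin{lemma}\label{comp}
Let $U,U'$ be near-horizon solutions with the same $X$ and $L$, and possibly
different sections $s,s'$. Let $M\in\RR$. If $\log|s|^2\le U'(a^2)+M$, then
$U\le U'^a+M$. If $U(1)\le U'(1)+M$, then $U\le U'+M$ for $r\ge1$.
\end{lemma}

\begin{proof}
For $0<\delta<1$ let $V(r)=(1-\delta)U((1-\delta)r)+\delta\chi-\delta r$. The
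first term solves (\ref{eq}), so $\cE[V]>0$. By (\ref{shift}), $V-U'^a$ has no
interior maximum. By (b) it tends to $-\infty$ at $E$ and as $r\to\infty$. Its
supremum is therefore approached at $r=0$, at some point of $X$. Since
$U(r)\downarrow\psi$, this supremum is at most $M+C\delta$. Now let
$\delta\to0$. The second statement is proved in the same way on $r\ge1$,
without the shift.
\end{proof}

If $s=s'$ we may take $M=0$ for every $a$. Letting $a\to0$ gives $U\le U'$, and
uniqueness follows by symmetry.

The next lemma controls $K$ near $r=0$, away from the branes.

\begin{lemma}\label{axis}
Let $u$ be continuous on $|z|\le d$, $0\le r\le1$, with $0\le u\le M$ and
$u(z,0)=0$. Suppose that for $r>0$ it is smooth, with $\dd u>0$ and $\cE[u]=0$.
If $r_1$ is small in terms of $M$ and $d$, then
\[
\frac{u(0,r_1)}{r_1}\le\frac{u(0,r)}r\le\sup_{|z|\le d}\frac{u(z,r_1)}{r_1}
\qquad(0<r\le r_1).
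\]
\end{lemma}

\begin{proof}
The first inequality is concavity. Let $B$ be the supremum on the right, and put
$A=M/d^4$ and $V=A|z|^4(1+\sqrt r)+Br$. Then $V\ge u$ on the boundary of
$\{|z|\le d,\ 0\le r\le r_1\}$. For small $r_1$ and $z\neq0$,
\[
\cE[V]=A|z|^4\Big(8A(1+\sqrt r)^2-\frac1{4\sqrt r}\Big)<0 .
\]
At $z=0$ we have $\dd V=0<\dd u$. So $u-V$ has no interior maximum, and
$u\le V$.
\end{proof}

\subsection{An interior estimate}

\begin{lemma}\label{int}
Let $K$ be a smooth solution, on a ball in $\CC^2\times\RR^3$, of
\[
\Delta_xK+e^\gamma\det g=J,\qquad g=\dd K\ge c>0 .
\]
On compact subsets, every derivative of $K$ is bounded in terms of $c$,
$\sup|K|$, and bounds on the functions $\gamma,J$ and their derivatives.
\end{lemma}

\begin{proof}
{\em Step 1: $K$ is H\"older continuous in $z$.} We double the variables, as in
Ishii and Lions \cite{IL}. For an interior point $(z_0,x_0)$ consider
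\[
K(z,x)-K(z',x)-A|z-z'|^\alpha-M\big(|z-z_0|^2+|x-x_0|^2\big).
\]
Fix $M$ so that this is negative on the boundary once $A$ is large. Suppose it
has a positive maximum, and let $g,g'$ be the metrics at $(z,x)$ and $(z',x)$.

Moving $z$ and $z'$ together gives $g\le g'+M$, so $g\le Cg'$. Moving $x$ and
using the equation gives $\det g'\le C\det g$. Hence $g'\le C_0g$, with $C_0$
independent of $\alpha$ and $A$.

Let $e$ be the unit vector along $z-z'$, and put $Y=A|z-z'|^{\alpha-2}$. Moving
$z$ in the complex line of $e$ gives $g_{e\bar e}\le\alpha^2Y/4+M$. Moving
$(z,z')$ in the real directions $(e,-e)$ and $(ie,ie)$, and adding, gives
$g'_{e\bar e}\ge\alpha(1-\alpha)Y-M$. For $\alpha\le\frac12$ and large $A$ it
follows that $g'_{e\bar e}\ge g_{e\bar e}/\alpha$. This is impossible if
$\alpha<1/C_0$. So $K(z_0,x_0)-K(z',x_0)\le A|z_0-z'|^\alpha$.

\smallskip
{\em Step 2: a Bochner inequality.} Put $H=e^\gamma\det g$, $h=\log H$ and
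\begin{equation}\label{D}
\cD=H^{-1}\Delta_x+\tr_g\dd .
\end{equation}
In the rest of this proof $\nabla$, $\Hess$ and their norms refer to the metric
$\hat g=H\,dx\cdot dx+4g_{m\bar n}dz^md\bar z^n$, whose inverse is bounded. The
operator $\cD$ differs from the Laplacian of $\hat g$ by a vector field. So
there is a tensor ${\cal R}$ with
\[
\tfrac12\cD|\nabla u|^2=|\Hess u|^2+\langle\nabla u,\nabla\cD u\rangle
+{\cal R}(\nabla u,\nabla u).
\]
To find ${\cal R}$ at a point, take $u$ linear in $x$ and in K\"ahler normal
coordinates, so that $\cD u=0$. In an orthonormal frame write $\nabla u=(a,b)$
and $\nabla h=(h_x,h_z)$, and put $P=a\cdot h_x$, $Q=b\cdot h_z$. Let $S_i$ be
the derivative of the real $4\times4$ block of $\hat g$ along the $i$-th unit
$x$-direction. The $xx$, $xz$ and $zz$ blocks of $\Hess u$ are
\begin{equation}\label{blocks}
-\tfrac12\big(h_ia_j+h_ja_i-(P+Q)\delta_{ij}\big),\qquad
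-\tfrac12(S_ib+a_ih_z),\qquad \tfrac12\textstyle\sum a_iS_i .
\end{equation}
Therefore
\[
|\Hess u|^2=\tfrac12|a|^2|h_x|^2+\tfrac14(P+Q)^2+\tfrac12Q^2
+\tfrac12\textstyle\sum|S_ib+a_ih_z|^2+\tfrac14|\sum a_iS_i|^2 .
\]
Applying $\dd$ to the equation gives
\begin{equation}\label{geq}
\Delta_xg=H(\Ric g-\partial h\,\bar\partial h-\dd\gamma)+\dd J .
\end{equation}
Its trace gives $\cD h=-|h_z|^2-\frac12\sum|S_i|^2+O(1)$. Let $I$ be the complex
structure. These two identities and the ordinary Bochner formula at fixed $x$
give
\begin{align*}
\tfrac12\cD|\nabla u|^2={}&|a|^2\big(\tfrac12|h_x|^2+|h_z|^2
+\tfrac14\textstyle\sum|S_i|^2\big)+\sum|S_ib|^2\\
&+\tfrac12Q^2+\tfrac12(Ib\cdot h_z)^2+O(|\nabla u|^2).
\end{align*}
Subtracting, we find
\begin{align*}
{\cal R}(\nabla u,\nabla u)={}&\tfrac12\textstyle\sum|S_ib-a_ih_z|^2
+\tfrac14\big(|a|^2\sum|S_i|^2-|\sum a_iS_i|^2\big)+\tfrac12(Ib\cdot h_z)^2\\
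&-\tfrac14\langle\nabla h,\nabla u\rangle^2+O(|\nabla u|^2).
\end{align*}
The first line is nonnegative. For constant $\gamma,J$ this is a case of the
curvature bound for warped compactifications found in \cite{DT}.

The trace of (\ref{blocks}) identifies the vector field. For every function $u$,
\[
\tfrac32\langle\nabla h,\nabla u\rangle=\tr\Hess u-\cD u+O(|\nabla u|).
\]
Since $(\tr\Hess u)^2\le7|\Hess u|^2$, it follows that
\[
\tfrac14\langle\nabla h,\nabla u\rangle^2\le\tfrac89|\Hess u|^2
+C\big(|\cD u|^2+|\nabla u|^2\big).
\]
Now let $u=K_\xi$ be a real first derivative in $z$. Then
$\cD u=J_\xi/H-\gamma_\xi$ is bounded, and
$|\langle\nabla u,\nabla\cD u\rangle|\le
C|\langle\nabla h,\nabla u\rangle|+C|\nabla u|$. Hence
\begin{equation}\label{boch}
\tfrac12\cD|\nabla u|^2\ge\tfrac1{10}|\Hess u|^2-C(1+|\nabla u|^2).
\end{equation}
If $\gamma$ and $J$ are constant, (\ref{boch}) holds with $C=0$ for every $u$
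with $\cD u=0$.

\smallskip
{\em Step 3: $g$ is bounded.} Let $\zeta$ be a cutoff between concentric balls
$B_\ell$ and $B_{\ell+d}$. For $u=K_\xi$ we have, by (\ref{boch}),
\[
\cD(\zeta^2|\nabla u|^2)\ge-Cd^{-2}(1+|\nabla u|^2),\qquad
\cD u^2\ge2|\nabla u|^2-C|u| .
\]
The maximum principle for $\zeta^2|\nabla u|^2+Cd^{-2}u^2$ gives
\[
\sup_{B_\ell}|\nabla u|^2\le Cd^{-2}\big(1+\sup_{B_{\ell+d}}u^2\big).
\]
Also $\tr g\le C\sum_\xi|\nabla K_\xi|^2$, because
$|\bar\partial K_m|_g^2=g_{m\bar m}$. Put $\Gamma(\ell)=1+\sup_{B_\ell}\tr g$.
Step 1 and the gradient estimate for the flat Laplacian in $z$ give, on
$B_{\ell+d}$,
\[
|u|\le C\big(\delta^{\alpha-1}+\delta\,\Gamma(\ell+2d)\big)\qquad(0<\delta\le d).
\]
With $\delta=d\,\Gamma(\ell+2d)^{-1/(2-\alpha)}$ we obtain
\[
\Gamma(\ell)\le Cd^{-4}\,\Gamma(\ell+2d)^{(2-2\alpha)/(2-\alpha)} .
\]
The exponent is less than 1, so iteration with $d$ halved at each step bounds
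$\Gamma$. It follows that $g$ and all first derivatives of the $K_\xi$ are
bounded.

\smallskip
{\em Step 4: higher derivatives.} Equation (\ref{geq}) is now a uniformly
elliptic system $\cD g_{m\bar n}=O(1+|dg|^2)$. By $W^{2,p}$ and Schauder
estimates it is enough to bound $dg$. If there were no such bound, we could
rescale a sequence of solutions about maxima of $|dg|$ times the distance to the
boundary. The limit is a solution on $\RR^7$ with constant $\gamma,J$, with
$c\le g\le C$, and with $dg\ne0$ at the origin. Each $u=K_\xi$ is Lipschitz and
satisfies $\cD u=0$.

We show that $u$ is affine, by an argument like that of \cite{CCM}. By the weak
Harnack inequality \cite[Theorem 9.22]{GT}, a bounded subsolution of $\cD$ on
$\RR^7$ tends to its supremum in density. That is, it is close to its supremum
on all but a vanishing fraction of a large ball. By Step 2 this applies to
$|\nabla l|^2$ and $|\nabla(u-l)|^2$ for every linear function $l$. By
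polarization, $\hat g^{-1}$ and then $du$ have limits in density. Choose $l$ so
that $dl$ is the limit of $du$. Then $\sup|\nabla(u-l)|^2=0$. Hence $g$ is
constant, a contradiction.
\end{proof}

\subsection{Smeared branes}

Fix a smooth radial superharmonic function $n_1$ on $\RR^3$, constant for
$r\le\frac12$ and equal to $1/r$ for $r\ge1$. For small $\ep>0$ put
\[
n(x)=\ep^{-1}n_1(x/\ep),\qquad \Phi(x)=n_1(\ep x)/n_1(0).
\]
Thus $n=1/r$ for $r\ge\ep$, and $\Phi=1$ for $r\le1/(2\ep)$. Both $rn$ and
$\ep r\Phi$ are bounded independently of $\ep$.

Let $s_D$ be the section defining $D$, and let $G=\log\|s_D\|^2\le0$. By solving
a Poisson equation we choose the norm so that $\tr_\theta\dd G=-c_0<0$ off $D$.
We have $|\partial G|_\theta^2\le Ce^{-G}$, and $e^{-G}\det\theta$ is smooth and
positive on $\overline X$. Put
\[
G_\ep=\rmax(G,-1-3/\ep),\qquad \mu=e^{G_\ep-G}\det\theta .
\]
Then $\mu$ is smooth and positive on $\overline X$, and $\dd\log\mu\ge-C\theta$
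uniformly in $\ep$. For $0\le\sigma\le1$ consider the problem
\begin{equation}\label{reg}
g=\ep\Phi\theta+\sigma n\,\dd\psi_\ep+\dd k>0,\qquad
H=\Phi^3\mu^\sigma\frac{\det g}{\det\theta},\qquad \Delta_xk+H=0 .
\end{equation}
We require $k$ to be radial in $x$, and $k/\Phi$ to be smooth on
$\overline X\times S^3$, where $S^3=\RR^3\cup\{\infty\}$. The inversion
$x\to x/r^2$, $k\to rk$ preserves the form of (\ref{reg}) and turns $\Phi$ and
$n$ into constants near $x=\infty$. So the point at infinity is like any other.

\begin{lemma}\label{exist}
Problem (\ref{reg}) has a solution with $\sigma=1$.
\end{lemma}

We first derive an inequality that will be used three times. Let
$v=\tr_g\theta$, and define $\cD$ by (\ref{D}). From now on $\nabla$ is the flat
gradient in $x$. Since $\Delta n\le0$, equation (\ref{reg}) gives
\[
\Delta_xg\le H(\Ric g+C\theta)-\ep|\Delta\Phi|\,\theta .
\]
The Cauchy--Schwarz inequality and the Chern--Lu inequality \cite{Lu} give,
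respectively,
\[
\Delta_xv\ge-\langle\Delta_xg,\theta\rangle_g+\frac{2|\nabla v|^2}v,\qquad
\tr_g\dd v\ge\langle\Ric g,\theta\rangle_g-Cv^2+\frac{|\partial v|_g^2}v .
\]
The Ricci terms cancel. As $v^2/2\le|\theta|_g^2\le v^2$, we get
\[
\cD\log v\ge-C_1v+H^{-1}\big(|\nabla\log v|^2+\tfrac12\ep|\Delta\Phi|v\big),
\]
with $C_1$ independent of $\ep$ and $\sigma$. Consider
$T=\log(\eta v)+A\Psi$, where $\eta=\eta(x)>0$ and $A$ is a constant. At an
interior maximum $\nabla\log v=-\nabla\eta/\eta-A\nabla\Psi$, and so
\begin{equation}\label{max}
0\ge-C_1v+A\,\cD\Psi+\frac1H\Big(\frac{\Delta\eta+2A\nabla\eta\cdot\nabla\Psi}\eta
+\frac\ep2|\Delta\Phi|v\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{exist}]
Constants in this proof may depend on $\ep$. We have
$\Phi^{-5}\Delta_xk=(\hat\Delta-V)(k/\Phi)$. Here $\hat\Delta$ is the Laplacian
of the smooth metric $\Phi^4dx\cdot dx$ on $S^3$, and $V=-\Phi^{-5}\Delta\Phi$
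is nonnegative and not identically zero. So the linearization of (\ref{reg}) is
invertible, and the set of solvable $\sigma$ is open. It contains $\sigma=0$,
where $k=\ep^2k_0(x)$ with $\Delta k_0=-\Phi^5$.

To show that the set is closed we bound the solutions. First, $k\ge0$, since it
is superharmonic in $x$ and vanishes at infinity. At a maximum of
$(k-Mk_0)/\Phi$ we have $\dd k\le0$, so $H\le C\Phi^5$. If $M>C$, the equation
shows that this maximum is not positive. Hence $k/\Phi$ is bounded.

Now take $\eta=\Phi$ and $\Psi=-k/\Phi$. Inequality (\ref{max}) gives
\[
0\ge(A\ep-C_1)\Phi v-A
+\frac{|\Delta\Phi|}H\Big(\frac\ep2\Phi v-1-\frac{Ak}\Phi\Big).
\]
For $A>C_1/\ep$ this bounds $\Phi v$ at the maximum of $T$, and hence
everywhere. So $g\ge c\,\Phi\theta$. Lemma~\ref{int}, applied in finitely many
charts, bounds all derivatives.
\end{proof}

\subsection{Bounds on the potential}

From now on $\sigma=1$, and constants do not depend on $\ep$. The function
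$u=rk\ge0$ satisfies $ru_{rr}=-r^2H$. It is concave and therefore nondecreasing
in $r$. For $r\ge\ep$ put $U=\psi_\ep+u\ge\psi$. Then
$rg=\ep r\Phi\theta+\dd U$, and $r^2H\ge\det(rg)$ for $r\le1/(2\ep)$.

\medskip\noindent
{\em Upper bound.} We claim that for any smooth weight $\psi'\ge\psi_\ep$ on
$\overline X$,
\begin{equation}\label{up}
U\le\psi'+C(\psi')\sqrt r .
\end{equation}
Put $t=\sqrt r$ and $Y=t\,\rmax(G_\ep/t,-2)$, so that $-2t\le Y\le0$ and
$|rY_{rr}|\le C/t$. As a function of $G$, it satisfies $0\le Y'\le1$ and
$0\le Y''\le C$, and $G_\ep-G$ is bounded where $Y''\ne0$. For $t\le1/\ep$ we
also have $Y''\le C/t$, and $Y=G$ where $G\ge-t$. Consider
\[
u^+=rn\,(\psi'-\psi_\ep)+AY+Bt,\qquad B>2A .
\]
This is nonnegative and tends to infinity with $r$, while $u$ is bounded and
vanishes at $r=0$. If $u>u^+$ somewhere, then $u-u^+$ has a maximum with $r>0$.
Since $rn$ is concave, at that point
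\begin{equation}\label{touch}
0<rg\le C_2\theta+A\,\dd Y,\qquad r^2H\ge(B/4-CA)/t .
\end{equation}
Fix $A>2C_2/c_0$. The first inequality gives
$r^2H\le C\Phi^3(e^{G_\ep}+Y'')$. If $t\le1/\ep$, its trace also forces
$G\le-t$, and so $r^2H\le C/t$. If $t\ge1/\ep$, then $\Phi\le C/t$, and again
$r^2H\le C/t$. For large $B$ this contradicts the second inequality in
(\ref{touch}). This proves (\ref{up}).

\medskip\noindent
{\em The singularity does not extend to $r>0$.} We claim that for $0<r_0\le1$
and small $\ep$,
\begin{equation}\label{low}
U(r_0)\ge\psi_*-C(r_0).
\end{equation}
Put $\tau=\psi-\chi$. The \L ojasiewicz gradient inequality \cite{Loj} states
that $|ds|\ge c|s|^{1-\beta}$ near $\Sigma$ for all small $\beta>0$. Hence
$|\partial\tau|_\theta^2\ge ce^{-\beta\tau}$ on a compact neighbourhood
$\{\tau\le\tau_0\}$ of $\Sigma$.

Let $b(r)=\kappa b_1(r)$, where $b_1$ is smooth and nondecreasing for
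$r\ge r_0/2$, equals $(r-r_0/2)^2$ near $r_0/2$, and is constant for $r\ge r_0$.
On $\tau\le\tau_0$, $r\ge r_0/2$ consider
\[
V=\chi+\beta^{-1}F(\beta\tau,b(r))-A\sqrt r .
\]
Evaluate $\nu,\rho,R$ at $(\beta\tau,b)$. By (\ref{F}), off $\Sigma$,
\begin{gather*}
\dd V=\nu\theta+\beta\frac{\nu\rho^2}R\partial\tau\bar\partial\tau,\qquad
\det\dd V\ge c\frac{\nu^2}R,\\
rV_{rr}=-\frac{rb'^2}{\beta b}\frac{\nu^2}R+\frac{rb''}\beta F_r+\frac A{4\sqrt r}.
\end{gather*}
We have $rb'^2/b\le C\kappa$. We also have $b''F_r\ge-C$, since $0<F_r\le1/b$.
Take $\kappa$ small and $A$ large. Then $\cE[V]>0$ for $r\le r_0$, and
$V_{rr}>0$ for $r\ge r_0$. So $V-U$ has no interior maximum off $\Sigma$.

It has none on $\Sigma$ either. There $F$ increases like $|s|^{2\beta}$ away
from the curve, which has infinite slope when $\beta$ is small. On $r=r_0/2$ we
have $V\le\psi\le U$, and the same holds on $\tau=\tau_0$ for large $A$.
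Finally $V\to-\infty$ as $r\to\infty$. Hence $V\le U$. Together with
$U\ge\psi$, this gives (\ref{low}).

\medskip\noindent
{\em Growth.} We claim that
\begin{equation}\label{grow}
U\ge\chi+c_1\log r-C\qquad\big(1\le r\le1/(3\ep)\big).
\end{equation}
Let $l(r)=\log r-4\ep r$ on this range. Extend it concavely, with
$l''\ge-r^{-2}$, so that it is linear for $r\ge1/(2\ep)$. Then $l\le\log r$ and
$l\to-\infty$. By (\ref{low}), $U\ge\psi_*-C_3$ for $r\ge1$.

Suppose that $\chi+c_1l-C_3-U$ has a positive maximum. It lies in $X$, at some
$r>1$, and there $\psi_*-\chi<c_1\log r$. Since $\chi$ has poles along $D$, we
have $\det\theta\ge ce^{-C(\psi_*-\chi)}$. So $\det\theta>c_1/r$ at the maximum
if $c_1$ is small. On the other hand, $rg\ge\theta$ and $0<r^2H\le-c_1rl''$
there. This forces $r<1/(2\ep)$ and then $\det\theta\le c_1/r$, a
contradiction. This proves (\ref{grow}).

\subsection{A lower bound on the metric}

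The key quantity is
\[
q=U-rU_r\le U,\qquad q_r=r^2H .
\]
Fix $0<r_0<1$; constants may depend on it. By concavity, (\ref{up}) and
(\ref{low}), we have $U_r\le C/\sqrt r$ for $r\ge r_0$. Concavity also gives
$q(r)\ge U(\sqrt r)-\sqrt r\,U_r(r)$. With (\ref{low}) and (\ref{grow}) this
yields
\begin{equation}\label{q}
q\ge\chi+\tfrac12c_1\log r-C\qquad\big(r_0\le r\le(3\ep)^{-2}\big).
\end{equation}
For $r>\ep$ we have
\[
\Delta_xq=4rH+r^2H_r,\qquad \dd q=-r^2g_r+\ep r^2\Phi'\theta,\qquad
\tr_gg_r=\frac{H_r}H-\frac{3\Phi'}\Phi .
\]
Since $\Phi'\le0$, it follows that $\cD q\le4r$.

Apply (\ref{max}) with
\[
\Psi=\chi-q,\qquad \eta=\Phi-\frac12-\frac{r_0}{2r},\qquad A=C_1+1+\frac2{c_1}.
\]
The set $\eta>0$ lies in $r_0<r<C/\ep$. As in Tsuji's method \cite{Tsuji}, the
poles of $\chi$ keep the maximum of $T$ away from $E$. We have
$\cD\Psi\ge v-4r$, $\Delta\eta=\Delta\Phi$ and
$2\eta'\Psi_r=-2r^2\eta'H\ge-r_0H$. So at the maximum
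\[
0\ge v-4Ar-\frac{Ar_0}\eta+\frac{|\Delta\Phi|}H\Big(\frac\ep2v-\frac1\eta\Big).
\]
If the last term is nonnegative, then $\eta v\le5Ar$. If it is negative, then
$r\ge1/(2\ep)$ and $\eta v<2/\ep\le4r$. In both cases (\ref{q}) gives $T\le C$.
Therefore
\begin{equation}\label{v1}
(1-r_0/r)\,v\le Ce^{A(U-\chi)}\qquad\big(r_0<r\le1/(2\ep)\big).
\end{equation}

On the ball $r\le1$ apply (\ref{max}) again, with $\eta=1$ and
$\Psi=\chi-\psi_\ep-k$. Since $n\ge1$ there, $\cD\Psi\ge v-1$. So $v\le A$ at an
interior maximum. The function $k$ decreases in $r$, so
$\Psi\le\chi-U(1)\le C$. At $r=1$ we have $T\le C$ by (\ref{v1}) with
$r_0=\frac12$. Hence $T\le C$ on the ball, that is,
\begin{equation}\label{v2}
v\le Ce^{A(k+\psi_\ep-\chi)}\qquad(r\le1).
\end{equation}

\subsection{Sources}

We now let $\ep\to0$. On a fixed compact subset of
$(X\times\RR^3)\setminus(\Sigma\times\{0\})$ we have $H=\det g$ for small $\ep$.

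Near a point with $r>0$, the local potential $K=U/r+\ep\chi$ solves
$\Delta_xK+\det\dd K=0$. It is bounded by (\ref{up}) and (\ref{low}), and
$g\ge c$ by (\ref{v1}). Near a point with $r=0$ and $z\notin\Sigma$, the
potential $K=k+\ep\chi$ solves the same equation. Choose the local frame so that
$\chi\ge0$. Then $K$ is bounded, by (\ref{up}) and Lemma~\ref{axis} applied to
$rK$, and $g\ge c$ by (\ref{v2}).

By Lemma~\ref{int} a subsequence converges smoothly on all these compact sets,
and the limit $g$ is positive definite. The limit $U$ solves (\ref{eq}). It
satisfies (\ref{low}), and
\[
\psi\le U\le\psi_\delta+C(\delta)\sqrt r\qquad\text{for every }\delta>0 .
\]
So (a) and (b) hold. Moreover $(U-\psi)/r$ is smooth across $r=0$ away from
$\Sigma$.

It remains to check the source. Let $K=U/r$. For each $z\notin\Sigma$ we have,
as distributions in $x$,
\begin{equation}\label{dist}
\Delta_xK+H=-4\pi\psi\,\delta^3(x).
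\end{equation}
The function $K$ is locally integrable on $X\times\RR^3$. So is $H$, because
\[
\int_{|x|<r}H\,d^3x=4\pi(q-\psi)\le4\pi(U-\psi).
\]
By Fubini's theorem (\ref{dist}) holds on $X\times\RR^3$. Applying $\dd$ gives
(\ref{source}). In particular there is no extra source at the singular points of
$\Sigma$. This completes the proof of Theorem~\ref{main}.

\subsection{The throat}

We use Savin's small perturbation theorem \cite{Savin}. For the equation
$\Delta_xK+\det\dd K=0$ with $\dd K>0$, together with Schauder estimates, it
says the following. If solutions converge uniformly on a ball to a smooth
solution with $\dd K>0$, then they converge smoothly on smaller balls.

To prove Theorem~\ref{throat} we may take $p=1$, by scaling. The form $\Omega$
identifies $L|_\Sigma$ with the canonical bundle of $\Sigma$. So the potential
$\varphi$ of the hyperbolic metric is a weight on $L|_\Sigma$. Extend it
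smoothly to a neighbourhood, and add a large multiple of $|s|^2e^{-\chi}$ to
make it strictly plurisubharmonic there. For $\sigma_-<1<\sigma_+$ put
\[
V_\pm=\varphi+F(\psi-\varphi,\sigma_\pm r)\pm Br .
\]
The computation following (\ref{MN}) now gives $\dd V_\pm>0$ and
\[
\cE[V_\pm]=\frac{\nu^2}R\big(1-\sigma_\pm+O(\rho+R)\big).
\]
So $\cE[V_-]>0>\cE[V_+]$ on a neighbourhood of a small region $\rho\le\rho_0$,
$0<r\le r_0$.

For large $B$ we have $V_-\le U\le V_+$ on $r=r_0$. The same holds on
$\rho=\rho_0$, where $U-\psi=O(r)$. As $r\to0$, both $U$ and $V_-+Br$ decrease
to $\psi$, which lies below $V_+(a^2)$ and $U(a^2)$. By (\ref{shift}) and the
maximum principle, $U\le V_+^a$ and $V_-\le U^a$ for small $a$. Letting $a\to0$
gives
\[
V_-\le U\le V_+ .
\]

Now rescale by (\ref{scale}). The term $Br$ becomes $\lambda^2Br$, and $\varphi$
tends to its restriction to $\Sigma$. Let $\lambda\to0$, and then
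$\sigma_\pm\to1$. The rescaled $U-\log\lambda^2$ converges to $U_{\rm MN}$
locally uniformly on $r>0$. The rescaled $(U-\psi)/r$ converges locally
uniformly on $w\ne0$, including $r=0$. Savin's theorem makes the convergence
smooth. This proves Theorem~\ref{throat}.

\section{The examples of SU($N$) Yang--Mills and class S}

\subsection{SU($N$) Yang--Mills}

The example treated in \cite{BFMS} is the curve
\[
f=\xi+2B(w)+\xi^{-1}=0,\qquad \xi=e^y,\qquad \Omega=dw\wedge dy,
\]
where $B$ is a polynomial of degree $N$. It is irreducible, because $B^2-1$ is
not a square. Its closure in ${\mathbb P}^1\times{\mathbb P}^1$ has
self-intersection $4N$. It meets $D$ only at the two points $w=\infty$,
$\xi^{\pm1}=0$.

Near the first point put $\zeta=1/w$. The curve is the zero set of
$\tilde f=\xi\zeta^Nf$. It is smooth there, with $\xi\sim\zeta^N$. Since
$D=2\{\zeta=0\}+\{\xi=0\}$, we need $N+2$ blow-ups to separate the curve from
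$D$. The second point is the same, so
\[
\Sigma^2=4N-2(N+2)=2N-4 .
\]
The Assumption therefore holds for every $B$ when $N\ge3$.

We check that $X$ contains all of $\CC\times\CC^*$. Along the $j$-th exceptional
curve, $\zeta$, $\tilde f$ and $\xi$ vanish to orders $1$, $j$ and $\min(j,N)$.
So $w^i/f=\xi\zeta^{N-i}/\tilde f$ has order at least $N-2-i$ there. It follows
that $1/f$ and $w/f$ have poles only on $\Sigma$, and are constant on each
component of $E$. If such a component met $\CC\times\CC^*$, then $f$ and $w$
would both be constant on it, which is impossible.

Thus every vacuum with $N\ge3$ has a single-valued near-horizon geometry, smooth
on $\CC\times\CC^*\times\RR^3$ away from the brane. This includes the singular
curves, where monopoles become massless. For a smooth curve the throat carries
the hyperbolic metric of the compact Seiberg--Witten curve of genus $N-1$.

\subsection{The Coulomb branch of class S}

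Let $\cC$ be a compact curve of genus $g_\cC\ge2$, and let $w$ be the fibre
coordinate on $T^*\cC$. The Coulomb vacua of $N$ branes on $\cC$ correspond to
the curves \cite{Gai}
\[
s=w^N+u_2w^{N-2}+\dots+u_N=0,\qquad u_j\in H^0(\cC,K_\cC^j).
\]
Compactify $T^*\cC$ by a section at infinity. Each component of $\Sigma$ is
numerically a positive multiple of the zero section, whose self-intersection is
$2g_\cC-2$. So the Assumption holds for all $u_j$, with $X=T^*\cC$. By
uniqueness, the solution for $s=w^N$ is $U_0(r)=NU_{\rm MN}(Nr)$.

\begin{theorem}\label{UV}
For all $u_j$, the pull-back of the solution by (\ref{scale}) converges to the
solution $U_0$ as $\lambda\to\infty$, smoothly on compact subsets of
$(w,x)\ne0$.
\end{theorem}

\begin{proof}
The weight $U_\lambda=U(z,\lambda w,\lambda^2r)-N\log\lambda^2$ is the
near-horizon solution for $s_\lambda=\lambda^{-N}s(z,\lambda w)$. The solution
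$U_0$ is invariant under this operation. By (b) and Lemma~\ref{comp},
$|U-U_0|\le C$ for $r\ge1$. So $|U_\lambda-U_0|\le C$ for $r\ge\lambda^{-2}$.

Fix $a>0$. As $\lambda\to\infty$ we have, uniformly on $X$,
\[
\log|s_\lambda|^2\le U_0(a^2)+o(1),\qquad
\log|w^N|^2\le U_\lambda(a^2)+o(1).
\]
On a small neighbourhood of the zero section this holds because the right-hand
sides are bounded below. Outside it, $s_\lambda/w^N\to1$ uniformly.
Lemma~\ref{comp} now gives $U_\lambda\le U_0^a+o(1)$ and
$U_0\le U_\lambda^a+o(1)$. As $a$ is arbitrary, $U_\lambda\to U_0$ locally
uniformly on $r>0$.

Apply Lemma~\ref{axis} to $U_\lambda-\log|s_\lambda|^2$, taking $d$ small and
then $r_1$ small. It shows that $(U_\lambda-\log|s_\lambda|^2)/r$ converges
locally uniformly on $w\ne0$, including $r=0$. Savin's theorem finishes the
proof.
\end{proof}

Suppose $s=f^p$, where $f=0$ is a smooth curve $\Sigma_0$ covering $\cC$ with
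degree $m=N/p$. By Theorems~\ref{throat} and~\ref{UV} the solution is a flow
between two AdS$_5$ geometries. It starts at $N$ branes on $\cC$ and ends at $p$
branes on $\Sigma_0$, which has genus $1+m^2(g_\cC-1)$. At large charge the
central charge for $N$ branes on $\cC$ is $N^3(g_\cC-1)/3$ \cite{GM}. Hence
\[
\frac{c_{\rm IR}}{c_{\rm UV}}=\frac{p^3m^2}{N^3}=\frac1m .
\]

\section{Conclusions and discussion}

We have shown that a Seiberg--Witten curve of genus at least two, embedded as in
Section 2, determines a unique near-horizon geometry. This establishes globally,
for these curves, the correspondence between curves and supergravity solutions
proposed in \cite{BFMS}. It also extends the geometries of \cite{MN} from the
conformal vacuum to the whole Coulomb branch.

The results have some limits. Uniqueness holds within the ansatz (\ref{metric}),
with rotational symmetry and conditions (a) and (b). Irreducible curves of
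arithmetic genus zero or one, such as that of SU(2) Yang--Mills, are not
covered. We have not described the metric near $E$ in general, nor the throat at
a singular point of $\Sigma$. The duality with the field theory remains a
conjecture, and classical supergravity is reliable near the branes only when
their multiplicity is large.

For Yang--Mills we know only that $U$ grows at least logarithmically and at most
like $\sqrt r$. It would be interesting to find its exact behaviour at large $r$
and compare it with the running of the gauge coupling.

\end{document}
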